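\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{notation}[theorem]{Notation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Primary pairs, $\sigma$-harmonic mappings\\ and a short proof of the Jacobian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Alessandrini and Nesi proved that $\log\det DU$ is locally in BMO
whenever $U$ is a locally injective, sense preserving, planar $\sigma$-harmonic
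mapping, with $\sigma$ measurable and possibly non-symmetric. This settled a
conjecture of Bojarski, D'Onofrio, Iwaniec and Sbordone on primary pairs, and
with it the $G$-compactness of Beltrami operators.

We give a short proof of these results. After a linear normalization of $U$
adapted to a given square, the image of the square contains a disk of comparable
size. A reverse H\"older inequality for $\det DU$ follows at once. No change of
the independent variable, adjoint equation or rigidity estimate is needed. The
same inequality gives the quantitative Jacobian bound for periodic mappings.
\end{abstract}

\noindent{\small \textit{Mathematics Subject Classification}: 30C62, 35J46, 35B27}

\noindent{\small \textit{Keywords}: Beltrami operators, $\sigma$-harmonic mappings,
reverse H\"older inequality}

\section{Introduction.}
The theorems to be proved can be phrased either for first order Beltrami systems
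or for second order equations in divergence form. We present the two settings in
turn, then describe the known proofs and ours. All three theorems of this
Introduction are due to Alessandrini and Nesi \cite{AN09}. Our contribution is
the proof.

\subsection{Beltrami operators, primary pairs and $G$-compactness.}
We identify $x=(x_1,x_2)\in\R^2$ with $z=x_1+ix_2\in\C$. Fix $K\ge1$. A
\emph{Beltrami operator} on an open set $\Omega$ has the form
\begin{equation}\label{bel}
\mathcal Bf=f_{\bar z}-\mu f_z-\nu\overline{f_z}\ ,\qquad
|\mu|+|\nu|\le k:=\frac{K-1}{K+1}\ ,
\end{equation}
with $\mu,\nu$ measurable. The next notion comes from \cite{GIKMS}.

\begin{definition}
The operators $\mathcal B_j$ \emph{$G$-converge} to $\mathcal B$ if the conditions
$F_j\rightharpoonup F$ weakly in $W^{1,2}(\Omega;\C)$ and $\mathcal B_jF_j\to g$
strongly in $L^2(\Omega;\C)$ always imply $\mathcal BF=g$.
\end{definition}

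\begin{theorem}\label{T:G}
Let $\Omega$ be bounded and $K\in[1,\infty)$. Every sequence of operators of the
class \eqref{bel} has a subsequence which $G$-converges to an operator of the same
class.
\end{theorem}

This was obtained in \cite{GIKMS} for $K\le3$. In \cite{GIKMS,BDIS} the general case
was reduced to a conjecture on \emph{primary pairs}, which is the last assertion
of the following statement.

\begin{theorem}\label{T:pair}
Let $\Omega$ be a bounded Jordan domain, and let $\phi$ be a sense preserving
homeomorphism of $\partial\Omega$ onto the boundary of a bounded convex domain. Let
$\Phi,\Psi\in W^{1,2}_{\rm loc}(\Omega;\C)$ solve $\mathcal B\Phi=\mathcal B\Psi=0$, and
assume that $(\re\Phi,\re\Psi)$ extends continuously to $\overline\Omega$ with
boundary values $\phi$. Then $\Phi$ and $\Psi$ are quasiconformal and
\begin{equation}\label{wr}
\im(\Phi_z\overline{\Psi_z})>0\quad\hbox{almost everywhere in }\Omega\ .
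\end{equation}
In particular, this holds if $\Omega$ is bounded and convex, and $\Phi,\Psi$ are
solutions with $\re\Phi-x_1$ and $\re\Psi-x_2$ in $W^{1,2}_0(\Omega)$.
\end{theorem}

\subsection{Equations in divergence form and $\sigma$-harmonic mappings.}
For $\alpha,\beta>0$, let $\mathcal M(\alpha,\beta,\Omega)$ be the class of measurable
real $2\times2$ matrix fields $\sigma$, symmetric or not, such that almost
everywhere in $\Omega$
\begin{equation}\label{ell}
\sigma e\cdot e\ge\alpha|e|^2\ ,\qquad \sigma e\cdot e\ge\beta^{-1}|\sigma e|^2
\qquad\hbox{for all }e\in\R^2\ .
\end{equation}
A mapping $U=(u_1,u_2)\in W^{1,2}_{\rm loc}(\Omega;\R^2)$ is
\emph{$\sigma$-harmonic} if ${\rm div}(\sigma\nabla u_j)=0$ weakly for $j=1,2$. The
main result of \cite{AN09}, Theorem~3.1 there, is the following.

\begin{theorem}\label{T:BMO}
Let $\Omega\subset\R^2$ be open and $\sigma\in\mathcal M(\alpha,\beta,\Omega)$. If $U$ is
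$\sigma$-harmonic, locally one-to-one and sense preserving, then $\det DU>0$ almost
everywhere, and $\log\det DU\in{\rm BMO}(D)$ for every open $D\subset\subset\Omega$.
\end{theorem}

Here ${\rm BMO}(D)$ consists of the functions whose mean oscillation over the
squares contained in $D$ is bounded.

\subsection{Earlier proofs.}
Theorem~\ref{T:BMO} was proved in \cite{AN01} for symmetric $\sigma$, and in
\cite{AN09} in general. Both papers take $u_1$ and its stream function as new
independent variables. In these variables the Jacobian is a nonnegative solution
of the adjoint of a nondivergence equation, so it obeys the reverse H\"older
inequality of Bauman \cite{Bau} and Fabes and Stroock \cite{FS}. Two theorems of
Reimann \cite{Rei}, on BMO and quasiconformal mappings, carry the information back
to the original variables.

Astala and J\"a\"askel\"ainen \cite{AJ} shortened the way to \eqref{wr}. They pass to
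the reduced Beltrami equation solved by $f=\Psi\circ\Phi^{-1}$, and again apply
\cite{FS}. J\"a\"askel\"ainen \cite{Jaa} then treated non-injective solutions of the
reduced equation. The simplest earlier approach that we know is that of
De~Philippis, Guerra and Tione \cite{DGT}, which needs no adjoint equation. They
get a reverse H\"older inequality for $|\im f_z|$ from a rigidity estimate, in this
case of Korn type, together with the reverse H\"older and doubling properties of
quasiregular mappings of bounded multiplicity. Their estimate concerns the reduced
equation as well. To reach Theorem~\ref{T:BMO} from it, one must still change
variables and transfer the BMO bound back.

\subsection{The present argument.}
We estimate $\det DU$ itself, in the original variables. Replacing $U$ by $AU$,
with $A$ a constant invertible matrix, preserves the equation and multiplies the
Jacobian by a constant. Given a square $Q$, we choose $A$ so that the functions
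$\xi\cdot U$, $|\xi|=1$, all have gradients of size about one on $Q$. Each of them is
the real part of a quasiconformal mapping, and for any two points we can pick
$\xi$ so that the imaginary part takes the same value at both. The classical
distortion theorem then forces $U(Q)$ to contain a disk of area comparable to
$|Q|$. This is Proposition~\ref{P:main}. It does the work of the change of
variables, of the adjoint or rigidity estimate, and of Reimann's theorems.

Several ingredients have precedents. The link between the injectivity of $U$ and
that of these quasiconformal mappings is from \cite[Proposition~1,
Theorem~3]{AN01}, and our estimate makes one direction of it quantitative.
Obtaining a reverse H\"older inequality from the roundness of images goes back to
Gehring \cite{Geh}. In \cite{DGT}, too, a member of a family of quasiregular
mappings is selected anew on each ball. Affine normalization is a familiar device,
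both in covering theorems for harmonic mappings \cite{CS} and for the
Monge--Amp\`ere equation \cite{Caf}.

Section~\ref{S:pre} lists the classical facts that we use. Section~\ref{S:jac}
contains the main estimate and the proofs of Theorems~\ref{T:BMO}
and~\ref{T:pair}. Section~\ref{S:per} deals with periodic coefficients. In
Section~\ref{S:misc} we prove Theorem~\ref{T:G} and a standard lemma on weights,
and Section~\ref{S:rem} has two closing comments. No result of
\cite{AN01,AN09,AJ,BDIS,DGT,GIKMS,Jaa} is assumed.

\section{Preliminaries.}\label{S:pre}
Matrices carry the operator norm. If $Q$ is an open square, $4Q$ is its dilation
by the factor $4$ about its center, and
\[
\|g\|_{s,Q}=\Big(\frac1{|Q|}\int_Q|g|^s\Big)^{1/s}\ .
\]
A continuous injection of a planar domain into the plane is open, and its local
degree is identically $+1$ or identically $-1$. It is \emph{sense preserving} in
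the first case.

A mapping $f\in W^{1,2}_{\rm loc}(G;\C)$ on a domain $G$ is \emph{$K$-quasiregular} if
$|Df|^2\le K\det Df$ almost everywhere, or equivalently $|f_{\bar z}|\le k|f_z|$. We
always take its continuous representative. If it is also one-to-one, it is
\emph{$K$-quasiconformal}. We shall use the following textbook facts.

\begin{itemize}
\item[(A)] \emph{Sto\"{\i}low factorization} \cite[\S5.5]{AIM}. A quasiregular mapping on
$G$ can be written as $h\circ\chi$, where $\chi$ is a quasiconformal mapping of $\C$
onto $\C$ and $h$ is holomorphic on $\chi(G)$.
\item[(B)] \emph{Distortion} \cite[\S3.6]{AIM}, \cite[Chapter~11]{Hei}. There is $H=H(K)$
such that, if $f$ is $K$-quasiconformal on the disk $B(a,4r)$, then
$|f(y)-f(a)|\le H|f(z)-f(a)|$ for all $y,z\in B(a,2r)$ with $|z-a|\ge r$.
\item[(C)] \emph{Bojarski's higher integrability} \cite{Boj}, \cite[\S5.4]{AIM}. There is
$p=p(K)>2$ such that each $K$-quasiregular $f$ lies in $W^{1,p}_{\rm loc}(G)$, with
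$\|\eta\,Df\|_{L^p}\le C(K)\|f\,\nabla\eta\|_{L^p}$ for all $\eta\in C_0^\infty(G)$.
\item[(D)] \emph{Area inequality} \cite{MM}. A continuous $U\in W^{1,p}_{\rm loc}(G;\R^2)$
with $p>2$ is differentiable almost everywhere, and $|U(E)|\le\int_E|\det DU|$ for
every measurable $E\subset G$.
\end{itemize}

From now on $p$ is the exponent in (C), and $q=p/2>1$. Let $f$ be
$K$-quasiconformal on $4Q$, where $Q$ has center $a$ and side $2r$. Apply (C) to
$f-f(a)$, with $\eta$ supported in $B(a,2r)$, equal to $1$ on $Q$, and satisfying
$|\nabla\eta|\le2/r$. By (B) we obtain, with $C_0=C_0(K)$,
\begin{equation}\label{koebe}
|Q|^{1/2}\,\|Df\|_{p,Q}\le C_0\,|f(z)-f(a)|\qquad\hbox{for every }z\in\partial Q\ .
\end{equation}

\begin{notation}\label{N}
Given $\Phi,\Psi:G\to\C$, we put $U=(\re\Phi,\re\Psi)$, $\tilde U=(\im\Phi,\im\Psi)$ and
\[
f^\xi=\xi_1\Phi+\xi_2\Psi=\xi\cdot U+i\,\xi\cdot\tilde U\ ,\qquad\xi\in\R^2\ .
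\]
We call $(\Phi,\Psi)$ a \emph{$K$-pair} on the domain $G$ if $f^\xi$ is
$K$-quasiconformal on $G$ for every $\xi\ne0$.
\end{notation}
In the language of \cite{BDIS,AJ}, a $K$-pair generates a linear family of
quasiconformal mappings.

We recall how one moves between the two settings of the Introduction. Let $J$ be
the counterclockwise rotation by $\pi/2$. If ${\rm div}(\sigma\nabla u)=0$ on a simply
connected domain, then $u$ has a \emph{stream function} $\tilde u$, defined up to a
constant by $\nabla\tilde u=J\sigma\nabla u$. For $f=u+i\tilde u$ one computes
\begin{equation}\label{dict}
\det Df=\sigma\nabla u\cdot\nabla u\ ,\qquad 2\,\overline{f_z}=(I+\sigma)\nabla u\ .
\end{equation}
By \eqref{ell}, $f$ is $K$-quasiregular with $K=\alpha^{-1}+\beta$. Thus a
$\sigma$-harmonic $U$ has an \emph{associated pair} $\Phi=u_1+i\tilde u_1$,
$\Psi=u_2+i\tilde u_2$, which is a $K$-pair as soon as every $f^\xi$, $\xi\neq0$, is
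one-to-one. Moreover \eqref{dict} gives
\begin{equation}\label{wrdet}
4\im(\Phi_z\overline{\Psi_z})=\det(I+\sigma)\,\det DU\ ,
\end{equation}
and $\det(I+\sigma)>0$ because $I+\sigma$ has positive definite symmetric part.

Conversely, let $\mathcal B$ be as in \eqref{bel}. At each point, $\mathcal Bf=0$ says
that $Df$ lies in a two-dimensional space of matrices $X$ on which
$|X|^2\le K\det X$. Such an $X$ vanishes if its first row does. Hence the first row
$e$ is arbitrary, and the second is a linear function of it, which we write as
$J\sigma e$. Since $\det X=\sigma e\cdot e$, we get
$\sigma\in\mathcal M(K^{-1},K,\Omega)$, and $\mathcal Bf=0$ is equivalent to
$\nabla\im f=J\sigma\nabla\re f$.

Finally, we need a local form of a well-known result of Coifman and Fefferman
\cite{CF}. Its proof is recalled in Section~\ref{S:misc}.

\begin{lemma}\label{L:weight}
Let $w\in L^q(Q)$ be nonnegative, with $0<\|w\|_{q,P}\le C\|w\|_{1,P}$ for every square
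$P\subset Q$. Let $w_Q$ be its mean on $Q$. There are $\delta,M>0$, depending only on
$q$ and $C$, such that for every measurable $E\subset Q$
\begin{equation}\label{ainf}
\int_Ew\ge\frac12\Big(\frac{|E|}{|Q|}\Big)^{\delta}\int_Qw\ ,
\qquad\hbox{and}\qquad \|\log w-\log w_Q\|_{1,Q}\le M\ .
\end{equation}
\end{lemma}

\section{The Jacobian: reverse H\"older inequality and BMO bound.}\label{S:jac}
All the theorems rest on the following estimate.

\begin{proposition}\label{P:main}
Let $(\Phi,\Psi)$ be a $K$-pair on $G$, and let $w=|\det DU|$. Then $U$ is one-to-one,
and for every square $Q$ with $4Q\subset G$
\begin{equation}\label{RH}
0<\|w\|_{q,Q}\le C_0^2\,\|w\|_{1,Q}\ .
\end{equation}
\end{proposition}

\begin{pf}
Given two points $z\ne a$ of $G$, choose a unit vector $\xi$ orthogonal to
$\tilde U(z)-\tilde U(a)$. Then
\begin{equation}\label{key}
|U(z)-U(a)|\ge|\xi\cdot(U(z)-U(a))|=|f^\xi(z)-f^\xi(a)|>0\ .
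\end{equation}
In particular $U$ is one-to-one, and hence open.

Now fix $Q$, with center $a$. The function $N(\xi)=\|Df^\xi\|_{p,Q}$ is a norm on
$\R^2$. Choose $\xi',\xi''$ maximizing $|\det(\xi',\xi'')|$ subject to
$N(\xi')=N(\xi'')=1$ (an Auerbach basis). Replacing $(\Phi,\Psi)$ by the $K$-pair
$(f^{\xi'},f^{\xi''})$ multiplies $w$ by a positive constant, which does not affect
\eqref{RH}. So we may assume that $\xi',\xi''$ is the standard basis $e_1,e_2$. By
maximality, $|\det(\xi,e_j)|\le N(\xi)$ for $j=1,2$. Therefore
\begin{equation}\label{norm}
N(e_1)=N(e_2)=1\ ,\qquad N(\xi)\ge1/\sqrt2\quad\hbox{whenever }|\xi|=1\ .
\end{equation}
Since $w\le|D\Phi|\,|D\Psi|$, the Cauchy--Schwarz inequality gives
\[
\|w\|_{q,Q}\le N(e_1)N(e_2)=1\ .
\]
On the other hand, \eqref{key}, \eqref{koebe} and \eqref{norm} give
\[
|U(z)-U(a)|\ge\rho:=\frac{|Q|^{1/2}}{\sqrt2\,C_0}\qquad\hbox{for every }z\in\partial Q\ .
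\]
The open set $U(Q)$ contains $U(a)$, and its boundary lies in $U(\partial Q)$. Hence it
contains the disk $B(U(a),\rho)$. By (D),
\[
\|w\|_{1,Q}\ge\frac{\pi\rho^2}{|Q|}\ge\frac1{C_0^2}\ ,
\]
and \eqref{RH} follows.
\end{pf}

\begin{corollary}\label{C:main}
For a $K$-pair on $G$, $\det DU$ is positive almost everywhere if $U$ is sense
preserving, and negative almost everywhere otherwise. Moreover, $w=|\det DU|$
satisfies \eqref{ainf} whenever $4Q\subset G$, with $\delta$ and $M$ depending only
on $K$.
\end{corollary}

\begin{pf}
Since $P\subset Q$ implies $4P\subset4Q$, Lemma~\ref{L:weight} applies. In particular
$w>0$ almost everywhere. At a point where $U$ is differentiable and $w>0$, the sign
of $\det DU$ is the local degree of $U$.
\end{pf}

For the nonvanishing alone, Lemma~\ref{L:weight} is not needed. Indeed, \eqref{RH}
and H\"older's inequality bound $|Q\cap\{w>0\}|/|Q|$ from below, so the set $\{w=0\}$
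has no density points.

It remains to recognize $K$-pairs under the hypotheses of the theorems. The first
criterion is a variant of \cite[Theorem~3]{AN01}.

\begin{lemma}\label{L:local}
Let $U$ be $\sigma$-harmonic and one-to-one on a domain $G$, with $U(G)$ convex. Then
the associated pair is a $K$-pair on $G$.
\end{lemma}

\begin{pf}
Since $U$ is a homeomorphism onto an open convex set, $G$ is simply connected and
the associated pair exists. Fix $\xi\ne0$. Each nonempty level set of
$\re f^\xi=\xi\cdot U$ is mapped by $U$ homeomorphically onto an open interval of a
line. In particular $f^\xi$ is not constant. By (A), near any $z_0\in G$ we have
$f^\xi=f^\xi(z_0)+\zeta^n$, where $n\geq1$ and $\zeta$ is a topological local coordinate
vanishing at $z_0$. The level set through $z_0$ thus contains $2n$ arcs which meet
only at their endpoint $z_0$. In an interval this forces $n=1$, so $f^\xi$ is
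locally one-to-one.

On each level set, $\im f^\xi$ is then a continuous, locally injective function on
an interval, so it is strictly monotone. Hence $f^\xi$ is one-to-one.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T:BMO}]
Each point of $\Omega$ has an open neighborhood $G$ which $U$ maps homeomorphically
onto a disk. Lemma~\ref{L:local} and Corollary~\ref{C:main} apply on $G$, so
$w=\det DU>0$ almost everywhere. By compactness there is $s>0$ such that, for every
square $Q$ of side at most $s$ which meets $\overline D$, the square $4Q$ lies in
one of these neighborhoods. By \eqref{ainf}, $\log w$ is integrable on each such
$Q$, with mean oscillation at most $2M$. Finitely many such squares cover $D$, so
$\log w\in L^1(D)$. On a square $Q\subset D$ of side larger than $s$, the mean
oscillation is at most $2s^{-2}\int_D|\log w|$.
\end{pf}

For Theorem~\ref{T:pair} we use the known principle that unimodal boundary values
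of the real part force injectivity. See Kaplan \cite{Kap} for holomorphic
functions, and \cite{LN,BDIS,AN09,AJ} for Beltrami equations. We include a direct
argument, which ends with the Noshiro--Warschawski univalence criterion.

\begin{pf}[Proof of Theorem~\ref{T:pair}]
Fix $\xi\ne0$. Let $a_-$ and $a_+$ be a minimum and a maximum point of
$\xi\cdot\phi$. By convexity, $\xi\cdot\phi$ is nonconstant, and it is nondecreasing
along both arcs of $\partial\Omega$ from $a_-$ to $a_+$. Let $S=\{0<\im\zeta<1\}$. By (A)
and the Riemann--Carath\'eodory theorem, we can write $f^\xi=h\circ\chi$, where $h$ is
holomorphic in $S$ and $\chi:\overline\Omega\to\overline S\cup\{\pm\infty\}$ is a
homeomorphism with $\chi(a_\pm)=\pm\infty$.

The harmonic function $v=\re h$ is continuous on $\overline S\cup\{\pm\infty\}$ and
nondecreasing along both edges of $S$. For $t>0$, the difference
$v(\zeta+t)-v(\zeta)$ is nonnegative on the edges and tends to zero at $\pm\infty$. By
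the maximum principle it is nonnegative in $S$, so $\re h'\ge0$. Since
$v(-\infty)<v(+\infty)$, the strong maximum principle gives $\re h'>0$. Then, for
distinct $\zeta_0,\zeta_1\in S$,
\[
\re\frac{h(\zeta_1)-h(\zeta_0)}{\zeta_1-\zeta_0}
=\int_0^1\re h'\big(\zeta_0+t(\zeta_1-\zeta_0)\big)\,dt>0\ .
\]
Thus $f^\xi$ is one-to-one, and $(\Phi,\Psi)$ is a $K$-pair on $\Omega$, with $K$ as in
\eqref{bel}.

By Proposition~\ref{P:main}, $U$ is one-to-one in $\Omega$. Its degree at a point of
the convex domain is the winding number of $\phi$, namely $+1$, so $U$ is sense
preserving. Corollary~\ref{C:main} gives $\det DU>0$ almost everywhere, which is
\eqref{wr} by \eqref{wrdet}.

In the last assertion of the theorem, $U$ is $\sigma$-harmonic with
$U-x\in W^{1,2}_0(\Omega;\R^2)$. Convex domains satisfy the exterior cone condition, so
$U$ is continuous on $\overline\Omega$ and equal to the identity on $\partial\Omega$
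\cite[\S8.10]{GT}. The first assertion therefore applies.
\end{pf}

\section{Periodic coefficients.}\label{S:per}
Since \eqref{RH} holds for the Jacobian itself, the quantitative bound of
\cite[Theorem~4.1]{AN09} needs no further estimate. Here periodic means
$\mathbb Z^2$-periodic, and $Y=(0,1)^2$.

\begin{theorem}\label{T:per}
Let $\sigma\in\mathcal M(\alpha,\beta,\R^2)$ be periodic and let $A$ be an invertible
matrix. Let $U$ be $\sigma$-harmonic on $\R^2$, with $U-Ax$ periodic. Then $U$ is a
homeomorphism of $\R^2$ onto itself, and $\det DU/\det A>0$ almost everywhere.
Moreover, there is $\delta=\delta(\alpha,\beta)>0$ such that
\[
\int_E\frac{\det DU}{\det A}\ge\frac12\Big(\frac{|E|}{|Q|}\Big)^\delta\int_Q\frac{\det DU}{\det A}
\]
for all squares $Q$ and all measurable $E\subset Q$.
\end{theorem}

\begin{pf}
Take the associated pair and fix $\xi\ne0$. Since $Df^\xi$ is periodic, $f^\xi$ is the
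sum of a real linear map $L$ and a continuous periodic map. It is not constant,
because $\re Lx=\xi\cdot Ax$. The determinant is a null Lagrangian, so
$\det L=\int_Y\det Df^\xi>0$. Hence $f^\xi$ is a proper map of degree one. The entire
function $h$ in (A) is therefore a polynomial of degree one, and $f^\xi$ is
one-to-one.

We thus have a $K$-pair on $\C$. By Proposition~\ref{P:main}, $U$ is one-to-one and
open. It is proper, because $U-Ax$ is bounded, and so it is onto. The rest follows
from Corollary~\ref{C:main}, the sign being fixed by $\int_Y\det DU=\det A$.
\end{pf}

\section{Remaining proofs.}\label{S:misc}
The deduction of $G$-compactness from primary pairs is due to \cite{GIKMS,BDIS}. We
give a short version, based on the monotonicity argument familiar from
$H$-convergence \cite{MT}. It uses two more classical facts. A nonconstant, locally
uniform limit of $K$-quasiconformal mappings of a domain is $K$-quasiconformal
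\cite[Chapter~II, \S5]{LV}. Also, weak convergence of planar mappings in $W^{1,2}$
implies convergence of their Jacobians in the sense of distributions.

\begin{pf}[Proof of Theorem~\ref{T:G}]
Extend the coefficients of the operators $\mathcal B_j$ by zero to a disk
$\Delta\supset\Omega$, and let $\sigma_j\in\mathcal M(K^{-1},K,\Delta)$ be the corresponding
matrices. The Lax--Milgram lemma provides $\sigma_j$-harmonic mappings $U_j$ with
$U_j-x\in W^{1,2}_0(\Delta;\R^2)$. Choose the stream functions with mean zero. The
associated pairs $(\Phi_j,\Psi_j)$ are then bounded in $W^{1,2}(\Delta)$, and also in
$W^{1,p}_{\rm loc}(\Delta)$ by (C). They are $K$-pairs, by the proof of
Theorem~\ref{T:pair}. Along a subsequence they converge, weakly in $W^{1,2}(\Delta)$
and locally uniformly, to a pair $(\Phi,\Psi)$. For $\xi\ne0$ the limit $f^\xi$ is not
constant, since its real part has trace $\xi\cdot x$. So $(\Phi,\Psi)$ is a $K$-pair.

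At almost every point we have $\det DU\ne0$, by Corollary~\ref{C:main}, and also
$|f^\xi_{\bar z}|\le k|f^\xi_z|$ for all rational $\xi$, hence for all $\xi$. At such a
point $f^\xi_z=0$ implies $Df^\xi=0$, and so $\xi=0$. Thus $\xi\mapsto f^\xi_z$ is an
isomorphism of $\R^2$ onto $\C$, and $f_z^\xi\mapsto f^\xi_{\bar z}$ is a real linear map
of norm at most $k$. That is,
\begin{equation}\label{limit}
f^\xi_{\bar z}=\mu f^\xi_z+\nu\overline{f^\xi_z}\quad\hbox{for all }\xi\ ,\qquad|\mu|+|\nu|\le k\ .
\end{equation}
The functions $\mu,\nu$ are measurable by Cramer's rule. They define an operator
$\mathcal B$ of the class \eqref{bel}.

Suppose now that $F_j\rightharpoonup F$ in $W^{1,2}(\Omega)$ and $g_j=\mathcal B_jF_j\to g$
in $L^2(\Omega)$. Fix $\xi$ and put $V_j=F_j-\xi_1\Phi_j-\xi_2\Psi_j$. From
$\mathcal B_jV_j=g_j$ we get $|(V_j)_{\bar z}-g_j|\le|(V_j)_z|$, that is,
\[
\det DV_j+2\re\big(\overline{g_j}\,(V_j)_{\bar z}\big)-|g_j|^2\ge0\ .
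\]
Each term passes to the limit in the sense of distributions. Hence
\[
|F_{\bar z}-f^\xi_{\bar z}-g|\le|F_z-f^\xi_z|
\]
almost everywhere in $\Omega$. Outside one null set this holds for all rational
$\xi$, and so for all $\xi$. At each remaining point choose $\xi$ with $f^\xi_z=F_z$.
Then $g=F_{\bar z}-f^\xi_{\bar z}=\mathcal BF$, by \eqref{limit}.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{L:weight}]
This is the usual Calder\'on--Zygmund argument. Write $w(E)=\int_Ew$. By H\"older's
inequality, $w(P\setminus E)\le C(|P\setminus E|/|P|)^{1-1/q}\,w(P)$ for every square
$P\subset Q$. So there is $\gamma=\gamma(q,C)\in(0,1)$ such that
\begin{equation}\label{dense}
|E\cap P|\ge\gamma|P|\quad\Longrightarrow\quad w(E\cap P)\ge\tfrac12w(P)\ .
\end{equation}
We say that $E$ \emph{fills} $P$ when the left inequality holds. Fix an integer $m$
with $\gamma^m\le1/4$. Shrinking $P$ towards a vertex in $m$ steps, and using
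\eqref{dense} at each step, we find $w(P')\ge2^{-m}w(P)$ for each of the four dyadic
children $P'$ of $P$.

Suppose that $|E|>0$ and that $E$ does not fill $Q$. Among the dyadic subsquares of
$Q$, including $Q$, which have a child filled by $E$, take the maximal ones. Let
$E'$ be their union. These squares are disjoint, they cover almost all of $E$ by
the density theorem, and by maximality $E$ fills none of them. Hence
\[
|E|\le\gamma|E'|\ ,\qquad w(E)\ge b\,w(E')\ ,\qquad b:=2^{-m-1}\ .
\]
Starting from any $E$ of positive measure, repeat the step $E\mapsto E'$ until the
set fills $Q$. This takes a finite number $n\ge0$ of steps, with $|E|\le\gamma^n|Q|$.
It gives $w(E)\ge\frac12b^nw(Q)$. The first inequality in \eqref{ainf} follows, with
$\delta$ defined by $\gamma^\delta=b$.

For $t>0$, apply that inequality to $E=\{w<e^{-t}w_Q\}$, for which
$w(E)\le e^{-t}w(Q)$. We get $|E|\le(2e^{-t})^{1/\delta}|Q|$. By Chebyshev's
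inequality, $|\{w>e^tw_Q\}|\le e^{-t}|Q|$. Integrating both bounds in $t$ gives the
second inequality, with $M=1+2^{1/\delta}\delta$.
\end{pf}

\section{Further remarks.}\label{S:rem}
\subsection{The reverse H\"older exponent.}
By \cite{Ast,AIS}, fact (C) holds for every $p\in(2,2K/(K-1))$, with a constant
depending also on $p$. The same proof then gives \eqref{RH} for every
$q\in(1,K/(K-1))$, with $C_0=C_0(K,q)$. For $K$-pairs this range cannot be enlarged.
Indeed, if $\Phi=z|z|^{1/K-1}$ and $\Psi=-i\Phi$, then $\det DU=K^{-1}|z|^{2/K-2}$.

\subsection{The scope of the method.}
Injectivity enters through \eqref{koebe}, so we do not recover the results of
\cite{Jaa,DGT} on non-injective solutions. Nor do we seek the best $\delta$ in
\eqref{ainf}. Adjoint equations remain useful for questions of that kind: see
\cite{LYYZ}, where estimates on the small values of adjoint solutions lead to the
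sharp Hessian integrability for the planar Monge--Amp\`ere equation.

\end{document}
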